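# The Steinberg presentation in all degrees for local rings and their localisations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Morrow proved that $K_2$ has the Steinberg presentation for certain localisations of a regular local ring whose residue field has more than five elements. We exclude only the residue field $\mathbb F_2$, and we require regularity only of the inverted divisors and their pairwise intersections. In equal characteristic we extend the theorem to all degrees and determine exactly when the Steinberg relations suffice. The main new ingredient is that Milnor K-theory equals the improved Milnor K-theory of Gabber and Kerz, in every degree, for every local ring with residue field other than $\mathbb F_2$.

## 1. Introduction

Rings are commutative. The Milnor ring $K^M_*(R)$ is the tensor algebra $\mathsf T(R^\times)$ modulo the relations $a\otimes(1-a)$, where $a,1-a\in R^\times$. No other relation is imposed.

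In Theorems A and B, $(A,\mathfrak m,k)$ is a regular local ring with fraction field $F$. The elements $t_1,\dots,t_r$, $r\ge0$, are pairwise non-associate irreducibles, and
$$R=A[1/t_1\cdots t_r],\qquad \mathfrak p_I=(t_i:i\in I)\subset A .$$
We consider the condition

**(Reg$_n$)** $A/\mathfrak p_I$ is regular whenever $|I|\le n$.

### Previous results

Morrow [Mo] proved that $K_2^M(R)\cong K_2(R)$ if $|k|>5$ and (Reg$_n$) holds for all $n$. I know of no later improvement for such localisations.

For a local ring $A$, van der Kallen [vdK] proved the Steinberg presentation of $K_2(A)$ when $|k|>5$, and Mirzaii [Mir] when $|k|>4$. Kolster [Ko] also studied presentations of $K_2$ of local rings. I claim no novelty for the local degree-two statement, Proposition 2.3.

In higher degrees, finite residue fields are handled by the improved groups $\widehat K^M_n(A)$. Kerz [Ke] proved that $K_n^M(A)\to\widehat K_n^M(A)$ is always surjective. He proved that it is bijective when $|k|$ exceeds a constant $M_n$ depending on $n$.

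### New results

**Theorem A.** If $k\ne\mathbb F_2$ and (Reg$_2$) holds, then $K_2^M(R)\to K_2(R)$ is an isomorphism.

For example, this applies to $x,\ y,\ x+y+z^2$ in $k[x,y,z]_{(x,y,z)}$, whose triple intersection is not reduced.

To treat higher degrees, put
$$K_n^{\rm ur}(R)=\ker\Big(K_n^M(F)\to\bigoplus_{\mathfrak p\subset R,\ {\rm ht}\,\mathfrak p=1}K^M_{n-1}(\kappa(\mathfrak p))\Big).$$
Call $I$ *independent* if the $t_i$, $i\in I$, are linearly independent in $\mathfrak m/\mathfrak m^2$. A *circuit* is a set $C=\{i_0,\dots,i_m\}$, $m\geq2$, whose proper subsets are independent and which admits a relation $t_{i_0}=\sum_{j=1}^m u_jt_{i_j}$ with $u_j\in A^\times$. For each circuit choose any one such relation, and put
$$\gamma_C=\Big\{\frac{u_1t_{i_1}}{t_{i_0}},\dots,\frac{u_mt_{i_m}}{t_{i_0}}\Big\},\qquad \omega_C=\prod_{j=1}^m(e_{i_j}-e_{i_0})\in\textstyle\bigwedge^m\mathbb Z^r .$$

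**Theorem B.** Suppose that $A$ is excellent and contains a field, that $k\ne\mathbb F_2$, and that (Reg$_n$) holds, where $n\ge2$.

1. The map $K_n^M(R)\to K_n^{\rm ur}(R)$ is surjective. Its kernel is the degree-$n$ part of the ideal generated by the $\gamma_C$.
2. This map is bijective in all degrees $\le n$ if and only if every $\omega_C$ with $|C|\le n+1$ lies in the ideal generated by the $\omega_{C'}$ with $|C'|=3$.
3. If the condition in 2 holds and $A$ is essentially smooth over a perfect field, then $K_n^M(R)\cong CH^n(R,n)$.

Under Morrow's regularity hypothesis, the condition in 2 for all $n$ says that the integral Orlik–Solomon algebra of the tangent hyperplanes is quadratic. It holds when the $t_i$ are part of a regular system of parameters, and when $\dim A=2$. It fails in degree 3 for $x,y,z,x+y+z$.

**Theorem C.** Let $A$ be any local ring, not necessarily Noetherian, with residue field different from $\mathbb F_2$. Then $K_n^M(A)\to\widehat K_n^M(A)$ is an isomorphism for every $n$.

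Thus one can take $M_n=2$ for all $n$. In particular, Kerz's Gersten resolution holds for ordinary Milnor K-theory whenever the residue field is not $\mathbb F_2$.

### Sharpness

The field $\mathbb F_2$ must be excluded. For $A=\mathbb F_2[x]_{(x)}$ there are no Steinberg relations. So for $n\geq2$ the symbol $\{1+x,\dots,1+x\}$ has infinite order in $K^M_n(A)$, while its images in $\widehat K_n^M(A)$, $K_n(A)$ and $K_n^M(F)$ are killed by 2.

In Theorem A, (Reg$_2$) cannot be replaced by (Reg$_1$). Take $t_1=y$ and $t_2=y-x^2$ in $k[x,y]_{(x,y)}$. The tame symbol along $y=0$ of any Steinberg symbol of $R$ has even $x$-adic order. The Dennis–Stein symbol $\langle x/y,x\rangle\in K_2(R)$ has tame symbol $x^{\pm1}$.

### Results used

Besides Matsumoto's theorem and the standard localisation sequences, we use the following.

**Dennis–Stein symbols** ([KMS], [We, III.5.11]). In any ring there are elements $\langle a,b\rangle\in K_2$, defined when $1-ab$ is a unit, satisfying

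- (D1) $\langle a,b\rangle=-\langle b,a\rangle$;
- (D2) $\langle a,b\rangle+\langle a',b\rangle=\langle a+a'-aa'b,b\rangle$;
- (D3) $\langle a,bc\rangle=\langle ab,c\rangle+\langle ac,b\rangle$.

If $b$ is a unit, then $\langle a,b\rangle=\{1-ab,b\}$. For a local ring that is not a field, these symbols and relations present $K_2$.

**Kerz's theorems** [Ke, Theorems A, B and Proposition 10]. Let $A$ be local.

- (K1) The natural map $K^M_*(A)\to\widehat K^M_*(A)$ is surjective, and bijective if the residue field is infinite.
- (K2) If $A$ is regular, excellent and contains a field, then $\widehat K_n^M(A)\cong K_n^{\rm ur}(A)$.
- (K3) If $A$ is essentially smooth over a perfect field, then $\widehat K_n^M(A)\cong CH^n(A,n)$.

**Injectivity of $K_2(A)\to K_2(R)$.** Under (Reg$_3$), and hence under Morrow's hypothesis, we prove this directly. Otherwise we use that $K_2(A)\to K_2(F)$ is injective for regular local $A$. This is due to Quillen and Panin [Pa] in equal characteristic. In mixed characteristic it is Theorem 3.1 of Li's recent preprint [Li]. That preprint is needed only for Theorem A in mixed characteristic when (Reg$_3$) fails. Theorems B and C do not depend on it.

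### Method

Section 3 proves Theorem A, together with a short list of defining relations, using the broken-circuit argument from the theory of arrangements [OT]. Section 4 uses this list to show that inverting differences of indeterminates is injective on Milnor K-theory. Its tool is the Dennis–Stein–Suslin–Yarosh map [DS, SY], as in [Mo].

This injectivity replaces general position. In Section 5 it lets us construct norms by a Bass–Tate reciprocity formula [BT], even when points collide modulo $\mathfrak m$. The use of extensions of degrees 2 and 3 follows [Ke].

## 2. Symbols over local rings

In this section $(A,\mathfrak m,k)$ is any local ring with $k\ne\mathbb F_2$. Every element of $A$ is then a sum of two units.

**Lemma 2.1.** Let $H$ be a subgroup of index at least 3 in an abelian group $G$. Let $f$ be a map from $G\setminus H$ to an abelian group such that $f(a+b)=f(a)+f(b)$ whenever $a,b,a+b\notin H$. Then $f$ extends uniquely to a homomorphism on $G$.

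*Proof.* For $a\notin H$ and $h\in H$ put $f_a(h)=f(a+h)-f(a)$. If $a,b,a+b\notin H$, expanding $f(a+b+h)$ gives $f_a=f_{a+b}=f_b$.

Suppose $a,b\notin H$ and $a+b\in H$. If $2a\notin H$, then $f_a=f_{2a}=f_b$. If $2a\in H$, choose $c\notin H\cup(a+H)$; then $f_a=f_c=f_b$. So we may define $f(h)=f_a(h)$ for any $a\notin H$.

Additivity is now clear when one summand lies in $H$. In the remaining case $a,b\notin H$ and $a+b\in H$. Choose $c\notin H$ with $b+c\notin H$. Then $f(a)+f(b)+f(c)=f(a+b+c)=f(a+b)+f(c)$. Uniqueness holds because $G\setminus H$ generates $G$. ∎

**Lemma 2.2.** We have $\{a,-a\}=0$ in $K_2^M(A)$ for every unit $a$. The same holds in $K_2^M(R)$ for $R$ as in Section 1.

*Proof.* Put $Q(a)=\{a,-a\}$ and $\beta(a,b)=\{a,b\}+\{b,a\}$. Then $Q(ab)=Q(a)+Q(b)+\beta(a,b)$. If $1-a$ is a unit, the identity $-a=(1-a)/(1-a^{-1})$ gives $Q(a)=0$.

Let $x\in1+\mathfrak m$. For every $a\in A^\times\setminus(1+\mathfrak m)$ we obtain $Q(x)=-\beta(x,a)$. If $|k|\ge4$, choose units with $a,b,ab\notin1+\mathfrak m$. Then $Q(x)=2Q(x)$, so $Q(x)=0$.

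If $k=\mathbb F_3$, take $a=1/(1+x)$, so that $1-a=xa$. Then $0=\beta(1-a,a)=\beta(x,a)+2\{a,a\}$. Since $Q(a)=0$, we have $2\{a,a\}=0$. Hence $Q(x)=0$.

For $R$ with $r\ge1$, the set $\mathfrak m\cap R^\times$ is closed under products and generates $R^\times$, and $Q$ vanishes on it. So $\beta=0$, and then $Q=0$. ∎

These Milnor rings are therefore graded-commutative, and $\{a,a\}=\{a,-1\}$. For such a ring $K$, let $K[\xi]=K\oplus\xi K$ be the graded-commutative ring with $\deg\xi=1$ and $\xi^2=\xi\{-1\}$. In it, $(\{a\}+m\xi)(\{-a\}+m\xi)=0$ for all $m\in\mathbb Z$.

**Proposition 2.3.** $K_2^M(A)\to K_2(A)$ is an isomorphism.

*Proof.* By Matsumoto's theorem we may assume that $A$ is not a field. We construct elements $[a,b]\in K_2^M(A)$ satisfying (D1)–(D3). If $b$ is a unit, put $[a,b]=\{1-ab,b\}$.

For $b\in\mathfrak m$, the law $a\circ_b a'=a+a'-aa'b$ makes $A$ an abelian group in which $\mathfrak m$ has index $|k|$. For units $a$ put $[a,b]=\{a,1-ab\}$. Suppose $a$, $a'$ and $c=a\circ_ba'$ are units, and put $x=1-ab$, $y=1-a'b$. Since $c=a+a'x=a'+ay$,
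$$0=\{a/c,\,a'x/c\}+\{a'/c,\,ay/c\}=\{a,x\}+\{a',y\}-\{c,xy\}.$$
By Lemma 2.1, $[\,\cdot\,,b]$ extends to a homomorphism on $(A,\circ_b)$. So (D2) holds.

Relation (D1) is immediate if $a$ or $b$ is a unit. If $a,b\in\mathfrak m$ and $z=1-ab$, then $a\circ_b\frac{1-a}{z}=1$. Hence
$$[a,b]=-\Big\{\frac{1-a}z,\frac{1-b}z\Big\},$$
which is antisymmetric.

Relation (D3) is clear if $b$ and $c$ are units, so by symmetry let $c\in\mathfrak m$. All three terms are homomorphisms in $a\in(A,\circ_{bc})$, so we may take $a$ to be a unit. If $b$ is a unit, (D3) reads $\{a,z\}=\{ab,z\}+\{z,b\}$ with $z=1-abc$, which is true. If $b\in\mathfrak m$, the case just proved gives $[b,ac]=[ab,c]+[bc,a]$, and (D1) turns this into (D3).

We obtain a left inverse of $K_2^M(A)\to K_2(A)$, since $[(1-u)/v,v]=\{u,v\}$. By (D2), $K_2(A)$ is generated by the $\langle a,b\rangle$ with $a$ or $b$ a unit. These are Steinberg symbols, so the map is also surjective. ∎

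**Lemma 2.4.** Let $\mathfrak a=(a_1,\dots,a_p)\subset\mathfrak m$. The kernel of $K_*^M(A)\to K_*^M(A/\mathfrak a)$ is the ideal generated by the $\{1-ua_i\}$ with $u\in A^\times$.

*Proof.* Units and Steinberg relations lift to $A$, so the kernel is generated by $1+\mathfrak a$. This group is the product of the groups $1+a_iA$. Each of these is generated by the $1-ua_i$, because units generate $(A,\circ_{a_i})$. ∎

## 3. Localisations of regular local rings

We return to the setting of Section 1, with $k\ne\mathbb F_2$. Let $M_*$ be the quotient of $\mathsf T(R^\times)$ by the following relations:

- (R0) $g\otimes(-g)$ for $g\in R^\times$;
- (R1) $a\otimes(1-a)$ for $a,1-a\in A^\times$;
- (R2) $ut_i\otimes(1-ut_i)$ for $u\in A^\times$;
- (R3) the chosen tensor $\gamma_C$ for each circuit $C$.

The entries of $\gamma_C$ sum to 1, so $\gamma_C$ vanishes in $K_*^M(F)$ by [Mil, Lemma 1.3]. We therefore have maps $K_*^M(A)\to M_*\to K_*^M(F)$.

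**Proposition 3.1.** Assume (Reg$_n$), with $n\ge2$. Assume also that
$$K^M_{n-|I|}(A/\mathfrak p_I)\to K^M_{n-|I|}(\kappa(\mathfrak p_I))$$
is injective for every independent $I$ with $1\le|I|\le n$. Then the kernel of $M_n\to K_n^M(F)$ lies in the image of $K_n^M(A)$.

*Proof.* If $A/\mathfrak p$ is regular, then $\mathfrak p$ is generated by part of a regular system of parameters. So any subset of $\mathfrak p$ spanning its image in $\mathfrak m/\mathfrak m^2$ generates it. This has the following consequence.

(∗) If $J'$ is independent, $|J'|\le n$, $j\notin J'$ and $t_j\in\mathfrak p_{J'}$, then $J\cup\{j\}$ is a circuit for some $J\subset J'$.

Indeed, let $J$ be the support of the linear expression of $t_j$ in terms of $J'$ modulo $\mathfrak m^2$. If $J\ne J'$, then (Reg$_n$) applies to $J\cup\{j\}$. In either case $t_j\in\mathfrak p_J$, with unit coefficients. We have $|J|\ge2$ because the $t_i$ are nonzero and non-associate.

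Put $\xi_i=\{t_i\}$ and $\xi_I=\prod_{i\in I}\xi_i$. Filter $M_*$ by ${\rm Fil}_p=\sum_{|I|\le p}\xi_IK_*^M(A)$. In the associated graded ring, the classes $e_i$ of the $\xi_i$ anticommute and have square zero. Relation (R3) gives $\omega_C=0$ there.

*Step 1: generators.* Call $I=\{i_1<\dots<i_p\}$ *reduced* if it is independent and each $i_q$ is the least index $j$ with $t_j\in(t_{i_q},\dots,t_{i_p})$. We claim that for $p\le n$ the $e_I$ with $I$ reduced generate ${\rm Fil}_p/{\rm Fil}_{p-1}$ over $K^M_*(A)$.

If $I$ is dependent, it contains a circuit $C$ by (Reg$_n$) and (∗). Then $e_C=\pm e_{i_0}\omega_C=0$, so $e_I=0$. If $I$ is independent but not reduced, (∗) gives a circuit $J\cup\{j\}$ with $J\subset I$ and $j<\min J$. The relation $\omega_{J\cup\{j\}}=0$ expresses $e_I$ through monomials with smaller sum of indices. The claim follows by induction.

*Step 2: coefficients.* If $\alpha\in K_*^M(A)$ vanishes in $K_*^M(A/\mathfrak p_I)$, then $\xi_I\alpha\in{\rm Fil}_{|I|-1}$. This follows from Lemma 2.4, since (R2) says that $\xi_i\{1-ut_i\}=-\{u,1-ut_i\}$.

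*Step 3: residues.* Let $I$ be reduced of size $p$, with $1\le p\le n$. Consider the chain of primes $\mathfrak q_h=(t_{i_{p-h+1}},\dots,t_{i_p})$ for $0\le h\le p$. It defines an iterated residue
$$\partial_I:K_n^M(F)\to K^M_{n-p}(\kappa(\mathfrak p_I)).$$
It also defines a valuation $v:F^\times\to\mathbb Z^p$, normalised so that $v(t_{i_{p-h+1}})$ is the $h$-th basis vector. The map $\partial_I$ kills ${\rm Fil}_{p-1}$. For $|J|=p$ and $\alpha\in K^M_{n-p}(A)$,
$$\partial_I(\xi_J\alpha)=\pm\det\big(v(t_j)\big)_{j\in J}\cdot\bar\alpha .$$

If $t_j\notin\mathfrak q_p$, then $v(t_j)=0$. Otherwise call the least $h$ with $t_j\in\mathfrak q_h$ the *level* of $j$. By (Reg$_n$) the ideal $\mathfrak q_{h-1}+(t_j)$ is prime, so it equals $\mathfrak q_h$. Hence $v(t_j)$ is the $h$-th basis vector.

The determinant is therefore zero unless $J$ has one element of each level. In that case $\mathfrak p_J=\mathfrak q_p$. If $J$ is also reduced, then $\min J=i_1$, which is the element of level $p$. Removing it and repeating gives $J=I$. So for reduced $J$ we have $\partial_I(\xi_J\alpha)=\pm\delta_{IJ}\bar\alpha$.

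Now let $x\in M_n\cap{\rm Fil}_p$, with $p\ge1$, vanish in $K_n^M(F)$. By Step 1 write $x\equiv\sum\xi_I\alpha_I$ modulo ${\rm Fil}_{p-1}$, summing over reduced $I$. By Step 3 and the hypothesis, each $\alpha_I$ vanishes in $K^M_{n-p}(A/\mathfrak p_I)$. By Step 2, $x\in{\rm Fil}_{p-1}$. Hence $x\in{\rm Fil}_0$. ∎

For $r\geq1$ write $t=t_r$, $R'=A[1/t_1\cdots t_{r-1}]$ and $R''=R'/tR'$. Suppose (Reg$_n$) holds with $n\ge2$. The images of $t_1,\dots,t_{r-1}$ in $A/t$ are prime elements, so $R'^\times\to R''^\times$ is surjective. After discarding repeated associates, these images satisfy (Reg$_{n-1}$).

**Lemma 3.2.** Under (Reg$_n$), each of the following groups is generated by symbols of units of $R$:

1. $K_n(R)$, if $n\le2$;
2. $K_n^{\rm ur}(R)$, if $A$ is excellent and contains a field;
3. $CH^n(R,n)$, if $A$ is essentially smooth over a perfect field.

*Proof.* Write $h_n$ for the theory in question. For $r=0$, use $K_1(A)=A^\times$, Proposition 2.3 and (K1)–(K3). For $r\geq1$ there is an exact sequence
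$$h_n(R')\to h_n(R)\xrightarrow{\partial}h_{n-1}(R''),\qquad \partial\{t,u_2,\dots,u_n\}=\pm\{\bar u_2,\dots,\bar u_n\},$$
where $u_i\in R'^\times$. In cases 1 and 3 this is the localisation sequence. In case 2 it holds because the Gersten complex of $R'$ is a complex [Ka].

If $n=1$, then $h_0(R'')=\mathbb Z$ is generated by $\partial\{t\}$. If $n\ge2$, then by induction $h_{n-1}(R'')$ is generated by symbols, and these lift to $R'$. In both cases the symbols in $h_n(R)$ map onto $h_{n-1}(R'')$. Induction on $r$ finishes the proof. ∎

**Proof of Theorem A.** First, $K_2(A)\to K_2(R)$ is injective. Suppose (Reg$_3$) holds. By Lemma 3.2, the restriction $i^*:K_2(R')\to K_2(R'')$ is surjective. The composite $i_*i^*$ is multiplication by $[R'/tR']=0\in K_0(R')$. So $i_*=0$, and $K_2(R')\to K_2(R)$ is injective. Induct on $r$. If (Reg$_3$) fails, use [Pa] or [Li] as explained in Section 1.

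Now consider the maps $M_2\to K_2^M(R)\to K_2(R)$. The first is well defined by Lemma 2.2 and is surjective. The second is surjective by Lemma 3.2.

For $n=2$ the injectivity hypothesis of Proposition 3.1 concerns only $K_0^M$ and $K_1^M$, so it holds. An element of $M_2$ that vanishes in $K_2(R)$ vanishes in $K_2(F)=K_2^M(F)$. It therefore comes from $K_2^M(A)=K_2(A)$, and so it is zero. Both maps are thus isomorphisms. ∎

The proof also gives the following.

**Corollary 3.3.** Under the hypotheses of Theorem A, the ring $K_*^M(R)$ is presented by (R0), (R1), (R2) and the relations (R3) with $|C|=3$.

## 4. Inverting differences of indeterminates

**Proposition 4.1.** Let $(\mathcal A,\mathfrak n)$ be the localisation at a prime of a polynomial ring over $\mathbb Z$, with residue field different from $\mathbb F_2$. Let $(x_i)$ be some of the variables, and put $\mathcal R=\mathcal A[1/(x_j-x_i):i\ne j]$. Then $K_*^M(\mathcal A)\to K_*^M(\mathcal R)$ is injective.

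*Proof.* By a filtered colimit we may assume there are finitely many variables. The differences lying in $\mathfrak n$ satisfy (Reg$_n$) for all $n$, since the relevant quotients are again localised polynomial rings. Their three-element circuits are the triangles formed by three variables. So Theorem A and Corollary 3.3 apply after inverting any set of differences.

Invert the $x_j-x_i$, $i<j$, one at a time, in lexicographic order of $(j,i)$. Let $t=x_j-x_i$ be the next difference, and let $R$ be the ring obtained so far. Thus we have inverted the $x_q-x_p$ with $p<q<j$, and the $x_j-x_p$ with $p<i$. We may assume $t\in\mathfrak n$. Put $K=K_*^M(R)$. We must show that $K\to K_*^M(R[1/t])$ is injective.

The substitution $x_j\mapsto x_i$ defines an idempotent endomorphism $s$ of $\mathcal A$ and of $R$. It satisfies $s(t)=0$ and $s\equiv{\rm id}\pmod t$. Put
$$V=R^\times\cap(1+tR)=\{g/sg:g\in R^\times\}.$$
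Letting $g$ run through $\mathcal A^\times$ and the inverted differences, we see that $V$ is generated by the elements $1-wt$ with $w$ in
$$W=\mathcal A^\times\cup\{1/(x_p-x_i):p<i,\ x_p-x_i\in\mathfrak n\}.$$

By Theorem A, $K_2^M(R)=K_2(R)$. So $\tau(1-at)=\langle t,a\rangle$ defines a homomorphism $\tau:V\to K_2^M(R)$, with
$$\tau(1-at)=\{1-at,a\}\quad\text{if }a\in R^\times .$$

*Step 1. For $v,v'\in V$,*
$$\tau(v)\{v'\}+\tau(v')\{v\}=0,\qquad \tau(v)\{-v\}=0.\tag{1}$$

Let $v=1-at$ and $v'=1-bt$ with $a,b\in W$. The first expression equals $-\{a/b,v,v'\}$, which is zero if $a=b$.

Suppose $a-b\in R^\times$, and put $c=b/(b-a)$. Then $cv+(1-c)v'=1$, so
$$\{v,v'\}=-\{c,v'\}-\{v,1-c\}.$$
Since $c^{-1}=1-a/b$ and $(1-c)^{-1}=1-b/a$, multiplication by $\{a/b\}$ kills the right side.

The difference of two distinct elements of $W$ is a unit of $R$, except possibly when both lie in $\mathcal A^\times$. For fixed $a\in\mathcal A^\times$, the elements $1-bt$ with $b\not\equiv0,a\pmod{\mathfrak n}$ generate $1+t\mathcal A$. Indeed, the residue field is generated additively by its elements other than $0$ and $\bar a$. Bilinearity now gives the first identity.

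The first identity implies that $v\mapsto\tau(v)\{-v\}$ is a homomorphism. On a generator $v=1-wt$ its value is $\{v,w,-v\}=0$.

*Step 2. There is an additive map $D:K\to K$ of degree one with*
$$D(\{v\}\beta)=\tau(v)\beta\qquad(v\in V,\ \beta\in K).\tag{2}$$

Define $D:\mathsf T(R^\times)\to K$ by $D(1)=0$, $D(g)=\tau(g/sg)$ for $g$ of degree one, and
$$D(\alpha\beta)=D(\alpha)\beta+(-1)^{\deg\alpha}s(\alpha)D(\beta).$$
If $\rho$ is a defining relation of $K$, then $D(\alpha\rho\beta)=\pm s(\alpha)D(\rho)\beta$. So it suffices to show that $D$ kills the relations of Corollary 3.3.

For (R0), with $v=g/sg$, we have $D(g\otimes-g)=\tau(v)\{-v\}=0$.

For the others, let $a\equiv b\pmod{tR}$ with $a,b,1-a,1-b\in R^\times$, and put
$$E(a,b)=\tau(a/b)\{1-a\}-\tau\Big(\frac{1-a}{1-b}\Big)\{b\}.$$
Then $D(a\otimes(1-a))=E(a,sa)$. By (1),
$$E(a,c)-E(a,b)-E(b,c)=\tau(b/c)\Big\{\frac{1-a}{1-b}\Big\}+\tau\Big(\frac{1-a}{1-b}\Big)\{b/c\}=0 .$$
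Suppose $a=b+wt$ with $w\in R^\times$. With $v=a/b$ and $y=(1-a)/(1-b)$,
$$\begin{aligned}E(a,b)&=\{v,-w/b,1-a\}-\{y,w/(1-b),b\}\\&=-\{w\}\big(\{v,1-a\}+\{b,y\}\big)-\{v,-b,1-a\}+\{y,1-b,b\}.\end{aligned}$$
The bracket equals $\{a,1-a\}-\{b,1-b\}=0$. The last two terms vanish because $\{a,1-a\}=\{b,-b\}=\{1-b,b\}=0$.

So $E(a,sa)=0$ whenever $a$ can be joined to $sa$ by steps in $R^\times t$, through elements $b$ with $b,1-b\in R^\times$. We check this for each relation.

- *(R1).* Write $a-sa=(w_1+w_2)t$ with $w_1,w_2\in\mathcal A^\times$, and pass through $sa+w_1t$.
- *(R2).* Here $a=u\delta$, where $u\in\mathcal A^\times$ and $\delta\in\mathfrak n$ is an inverted difference. Write $u-su=(w_1+w_2)t$ in the same way. If $s\delta=\delta$, pass through $(su+w_1t)\delta$. Otherwise $\delta=x_j-x_p$, and $(a-sa)/t=u+(w_1+w_2)s\delta$ is already a unit.
- *(R3).* If the triangle does not involve $x_j$, choose its relation with $sa=a$. If it involves $x_j,x_p,x_q$, choose $a=(x_j-x_p)/(x_q-x_p)$. Then $(a-sa)/t=1/(x_q-x_p)$ is a unit.

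Thus $D$ descends to $K$. Formula (2) holds because $sv=1$.

*Step 3.* We have $R[1/t]^\times=R^\times\times t^{\mathbb Z}$. Map its tensor algebra to $K[\xi]$ by $gt^m\mapsto\{g\}+m\xi$. This kills (R0) and the relations coming from $R$.

The remaining relations of Corollary 3.3 for $R[1/t]$ are (R2) for $t$ and the triangles containing $t$. They can be taken to be $wt\otimes(1-wt)$ with $w\in W$. With $v=1-wt$, their images are $\xi\{v\}-\tau(v)$. Let $J$ be the ideal that these images generate. We obtain a map $K_*^M(R[1/t])\to K[\xi]/J$.

As a group, $J$ is generated by the elements
$$(\xi\{v\}-\tau(v))\beta\qquad\text{and}\qquad\xi(\xi\{v\}-\tau(v))\beta=-\xi\{v,-w\}\beta,$$
with $\beta\in K$. Consider the additive retraction $K[\xi]\to K$ given by $\alpha+\xi\beta\mapsto\alpha+D\beta$. By (2) it kills elements of the first kind, and sends those of the second kind to $-\{v,w,-w\}\beta=0$. So $K\to K[\xi]/J$ is injective, and hence so is $K\to K_*^M(R[1/t])$. ∎

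## 5. Norms of degrees two and three

Let $(A,\mathfrak m,k)$ be any local ring with finite residue field of order $q\ge3$. Let $d\in\{2,3\}$, and let $f\in A[X,Y]$ be a form of degree $d$ that is monic in $X$ and irreducible modulo $\mathfrak m$. Put $B=A[\theta]=A[X]/f(X,1)$. This is a local ring, and its residue field $k'$ has order $q^d$.

**Proposition 5.1.** There is a homomorphism $K_n^M(B)\to K_n^M(A)$ whose composite with $K_n^M(A)\to K_n^M(B)$ is multiplication by $d$.

The proof occupies Sections 5.1–5.4.

### 5.1 Generic points and residues

Each $P\in\mathbb P^1(A)$ has a unique equation of the form $X-a_PY$ with $a_P\in A$, or $Y-a_PX$ with $a_P\in\mathfrak m$. Let $\infty$ be the point $Y=0$. Define a surjection
$$\pi:\mathbb Z\big[y_a\ (a\in A),\ x_P\ (P\in\mathbb P^1(A)),\ z_0,\dots,z_d\big]\to A$$
by sending $y_a$ to $a$, $x_P$ to $a_P$, and the form $\Phi=\sum z_iX^iY^{d-i}$ to $f$.

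Let $\mathcal A$ be the localisation at $\pi^{-1}(\mathfrak m)$, and let $\mathcal R=\mathcal A[1/(x_P-x_Q):P\ne Q]$. By Proposition 4.1 we regard $K_*^M(\mathcal A)$ as a subring of $K_*^M(\mathcal R)$.

Let $\ell_P$ be $X-x_PY$ or $Y-x_PX$, according to the type of $P$. For $P\ne Q$, the determinant of $\ell_P,\ell_Q$ is $\pm(x_P-x_Q)$ or $\pm(1-x_Px_Q)$, and is a unit of $\mathcal R$. Any form over $\mathcal A$ lifting $f$ has unit value at the zero of each $\ell_P$, because $f$ has no zero in $\mathbb P^1(k)$.

Put $T=X/Y$ or $T=Y/X$, according to the type of $P$. Let $G_P$ be the group of rational functions over ${\rm Frac}\,\mathcal R$ whose Laurent expansion begins with $u(T-x_P)^m$, where $u\in\mathcal R^\times$. Following Serre's construction [Mil, §2], send such a function to $\{u\}+m\xi$. This gives a ring homomorphism
$$\mathsf T(G_P)\to K_*^M(\mathcal R)[\xi],\qquad\alpha\mapsto\alpha_0+\xi\,\partial_P\alpha .$$

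It kills $\varphi\otimes(-\varphi)$. It also kills $\varphi\otimes(1-\varphi)$ when both entries lie in $G_P$, by the following cases.

- If one entry has positive order, the other maps to 0.
- If the orders are negative, $1-\varphi$ and $-\varphi$ have the same leading term.
- If both orders are zero, the image is a Steinberg relation of $\mathcal R$.

We may therefore use these relations inside $\partial_P$. For a constant $u$ we have $\partial_P(\alpha\{u\})=\partial_P(\alpha)\{u\}$ and $\partial_P(\{u\}\alpha)=-\{u\}\partial_P\alpha$. A linear change of coordinates over $\mathcal R$ replaces $\xi$ by some $\xi+\{u\}$, which does not change $\partial_P$.

On $\mathsf T(\bigcap_PG_P)$ put ${\rm Res}=\sum_P\partial_P$. The sum is finite on each element.

For a coordinate $U$ and $a-b\in\mathcal R^\times$, the Steinberg relation for $\frac{U-a}{b-a}+\frac{U-b}{a-b}=1$ gives
$$\{U-a,U-b\}=\{a-b\}\big(\{U-b\}-\{U-a\}\big)+\{-1,U-b\}.\tag{3}$$

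Let $\Gamma$ be the group generated by $\mathcal A^\times$ and the ratios $\ell_P/\ell_Q$.

**Lemma 5.2.** ${\rm Res}$ vanishes on $\mathsf T(\Gamma)$.

*Proof.* Choose a coordinate $U$ over $\mathcal R$ with pole $\ell_\infty=0$. For $P\neq\infty$, the ratio $\ell_P/\ell_\infty$ is a unit of $\mathcal R$ times some $U-b_P$, and the differences of the $b_P$ are units. Using (3) and $\{\varphi,\varphi\}=\{\varphi,-1\}$, we reduce to tensors $\beta$ and $\{U-b_P\}\beta$ with $\beta$ constant. The first has no residues. The second has residue $\beta$ at $P$ and $-\beta$ at $\infty$. ∎

**Lemma 5.3.** For $\alpha\in\mathsf T(\Gamma)$, the element $\nu(\alpha)={\rm Res}\big(\{\ell_\infty^d/\Phi\}\alpha\big)$ lies in $K_*^M(\mathcal A)$.

*Proof.* Fix $c\in\mathbb P^1(k)$, and let ${\rm Res}_c$ be the sum of the $\partial_P$ over points $P$ reducing to $c$. We treat each ${\rm Res}_c$ separately.

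Dehomogenise with the coordinate $T$ belonging to these points. Their forms $\ell_P$ become $T-x_P$. The form $\Phi$ and the other $\ell_Q$ become polynomials in $T$. Their coefficients involve none of these $x_P$, and their values at these $x_P$ lie in $\mathcal A^\times$.

After expanding and pulling out constants, it suffices to treat
$$S(x_1,\dots,x_p)={\rm Res}_c\big(\{T-x_1,\dots,T-x_p\}\lambda\big).$$
Here $x_1,\dots,x_p$ are distinct variables $x_P$ with $P$ reducing to $c$, and $\lambda$ is a tensor of polynomials of the kind just described.

For $p=0$ we get 0, and for $p=1$ we get $\lambda(x_1)\in K_*^M(\mathcal A)$. For $p\ge2$, put $S_1=S(x_1,x_3,\dots,x_p)$ and $S_2=S(x_2,x_3,\dots,x_p)$. Both lie in $K_*^M(\mathcal A)$ by induction. By (3),
$$S(x_1,\dots,x_p)=\{t\}(S_1-S_2)+\{-1\}S_2,\qquad t=x_1-x_2 .$$

Since $\pi(t)\in\mathfrak m$, exchanging $x_1$ and $x_2$ is an automorphism of $\mathcal A$ and of $\mathcal R$. It sends $S_1$ to $S_2$ and induces the identity on $\mathcal A/t$. So $S_1-S_2$ vanishes in $K_*^M(\mathcal A/t)$. By Lemma 2.4 it lies in the ideal generated by the $\{1-ut\}$ with $u\in\mathcal A^\times$. Finally, $\{t,1-ut\}=-\{u,1-ut\}$ lies in $K_2^M(\mathcal A)$. ∎

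### 5.2 A norm on rational functions

Define $N=\pi\circ\nu:\mathsf T(\Gamma)\to K_*^M(A)$. It preserves degrees. It kills the ideal generated by the tensors $\varphi\otimes(-\varphi)$ and the Steinberg tensors with entries in $\Gamma$. Moreover
$$N(1)=d,\qquad N(\alpha\{u\})=N(\alpha)\{\pi u\}\quad(u\in\mathcal A^\times).\tag{4}$$

Let $\Gamma_0$ be the subgroup of those $\varphi\in\Gamma$ with $N(\{\varphi\}\alpha)=0$ for all $\alpha$. Then $N$ factors through $\mathsf T(\Gamma/\Gamma_0)$. By (4), $\Gamma_0$ contains every $u\in\mathcal A^\times$ with $\pi u=1$. So each element of $A^\times$ has a well-defined class in $\Gamma/\Gamma_0$.

**Lemma 5.4.** Let $g$ and $h$ each be a unit of $\mathcal A$ times a product of $d$ forms $\ell_P$. If $\pi(g-h)=cf$ with $c\in A^\times$, then $g/h\in\Gamma_0$.

*Proof.* Put $\varphi=g/h$, and let $\alpha$ be a tensor of elements of $\Gamma$. We may replace each scalar factor $u$ in $g$, $h$ and $\alpha$ by $y_{\pi u}$. Then none of them involves the $z_i$.

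The form $\Phi'=(g-h)/y_c$ lifts $f$. Let $\varepsilon$ substitute its coefficients for the $z_i$ and fix the other variables. Since $\pi\varepsilon=\pi$, this defines an endomorphism of $\mathcal A$, which extends to $\mathcal R$. Now
$$\ell_\infty^d/\Phi'=(-y_c\ell_\infty^d/h)\,(1-\varphi)^{-1},$$
and $1-\varphi$ lies in every $G_P$. Therefore
$$\varepsilon\,\nu(\{\varphi\}\alpha)={\rm Res}\big(\{\ell_\infty^d/\Phi',\varphi\}\alpha\big)={\rm Res}\big(\{-y_c\ell_\infty^d/h,\varphi\}\alpha\big)=0$$
by Lemma 5.2. This equality holds in the subring $K_*^M(\mathcal A)$. Applying $\pi$ gives $N(\{\varphi\}\alpha)=0$. ∎

### 5.3 Representing units of $B$

Write $\ell_P(\theta)=(\pi\ell_P)(\theta,1)$, a unit of $B$. Let $H\subset B^\times$ be the subgroup of elements whose residue lies in $k$. Its index is at least 4.

Every $b\in B^\times\setminus H$ has a unique expression
$$b=u\,\ell_P(\theta)/\ell_Q(\theta),\qquad u\in A^\times,\tag{5}$$
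where we require $Q=\infty$ if $d=2$. For $d=2$ this is clear.

For $d=3$, consider the map $A+A\theta\to B/(A+A\theta)\cong A$ given by multiplication by $b$. It is surjective, since otherwise $k+k\bar\theta$ would be a vector space over $k(\bar b)=k'$. Its kernel is thus a free direct summand of rank one. This determines $Q$, and then $u$ and $P$.

In both cases $P$ and $Q$ have different reductions. Define $\sigma(b)=u\ell_P/\ell_Q\in\Gamma/\Gamma_0$.

**Lemma 5.5.** $\sigma$ extends to a homomorphism $B^\times\to\Gamma/\Gamma_0$, and $\sigma(u)=u$ for $u\in A^\times$.

*Proof.* The second claim follows from the first, because $\sigma(ub)=u\sigma(b)$ for $b\notin H$. By Lemma 2.1 it suffices to show that
$$\delta(b,b')=\sigma(b)\sigma(b')/\sigma(bb')$$
is trivial whenever $b,b',bb'\notin H$.

This element is represented by a ratio $g/h$ of products of $d$ linear forms as in Lemma 5.4. The form $\pi(g-h)$ vanishes at $(\theta,1)$, so it equals $cf$ for some $c\in A$. If $c$ is a unit, then $\delta(b,b')=1$.

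If $d=2$, then $\pi g=uu'(X-aY)(X-a'Y)$, and $\pi h$ is divisible by $Y$. So $c=uu'$ is a unit.

Let $d=3$. Write the group $Z=B^\times/H=k'^\times/k^\times$ additively. It has order $q^2+q+1$. Identify $\mathbb P^1(k)$ with the set $L\subset Z$ of classes of the $\ell_P(\theta)$. By (5) over $k$, each nonzero element of $Z$ is uniquely $P-Q$ with $P,Q\in L$.

Let $b,b',bb'$ have classes $P-Q$, $P'-Q'$, $P''-Q''$. If $c\in\mathfrak m$, the multisets $\{P,P',Q''\}$ and $\{Q,Q',P''\}$ coincide. This forces $P'=Q$ or $Q'=P$. Noting that $0$ and $Q-P$ belong to $Q-L$, we obtain:

(∗∗) If $b$ has class $P-Q\ne0$ and the class of $b'$ is outside $(Q-L)\cup(L-P)$, then $b',bb'\notin H$ and $\delta(b,b')=1$.

In the remaining case, after possibly exchanging $b$ and $b'$, their classes are $P-Q$ and $Q-S$ with $P,Q,S$ distinct. Consider the four sets
$$S-L,\qquad L-P,\qquad L-Q,\qquad L+S-P-Q .$$
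Each has $q+1$ elements. Each of the three distinct elements $0$, $S-P$, $S-Q$ lies in at least three of them. So their union has at most $4(q+1)-6<q^2+q+1$ elements.

Choose $w\in B^\times$ with class outside this union. Then (∗∗) applies to the pairs $(bb',w)$, $(b',w)$ and $(b,b'w)$. The identity
$$\delta(b,b')\,\delta(bb',w)=\delta(b',w)\,\delta(b,b'w)$$
gives $\delta(b,b')=1$. ∎

### 5.4 The Steinberg relations of $B$

Composing $N$ with $\sigma$ gives a map $\mathsf T(B^\times)\to K_*^M(A)$. Let $\mathcal I$ be the largest two-sided ideal contained in its kernel. It contains all $b\otimes(-b)$, and hence all $a\otimes b+b\otimes a$. We show that it contains $[b]=b\otimes(1-b)$ whenever $b$ and $1-b$ are units.

Suppose $b\notin H$. The expressions (5) for $b$ and $1-b$ have the same denominator, say $b=u\ell_P(\theta)/\ell_Q(\theta)$ and $1-b=v\ell_S(\theta)/\ell_Q(\theta)$. Then
$$u\,\pi\ell_P+v\,\pi\ell_S=\pi\ell_Q .$$
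Since $P$ and $Q$ have different reductions, so do $P$ and $S$. Thus $\ell_P,\ell_S$ is a basis of the linear forms over $\mathcal A$, and $\ell_Q=\tilde u\ell_P+\tilde v\ell_S$ for some lifts $\tilde u,\tilde v$ of $u,v$. So $\sigma(b)$ and $\sigma(1-b)$ have representatives in $\Gamma$ with sum 1. Hence $[b]\in\mathcal I$.

Suppose $b\in H$, and choose any unit $y\notin H$. Expanding both sides verifies the five-term identity (see [Su])
$$[b]-[y]+\Big[\frac yb\Big]-\Big[\frac{1-b^{-1}}{1-y^{-1}}\Big]+\Big[\frac{1-b}{1-y}\Big]=b\otimes\frac{1-b}{1-y}+\frac{1-b}{1-y}\otimes b .$$
The last four arguments on the left lie outside $H$. So $[b]\in\mathcal I$ in this case too.

The map therefore descends to $K_*^M(B)$. By (4), its composite with $K_*^M(A)\to K_*^M(B)$ is multiplication by $d$. This proves Proposition 5.1. ∎

**Proof of Theorem C.** By (K1) we need only prove injectivity, and only for finite $k$. Let $\alpha\in K_n^M(A)$ vanish in $\widehat K_n^M(A)$.

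Fix $d\in\{2,3\}$ and form a tower $A=A_0\subset A_1\subset\cdots$ of extensions of degree $d$ of the above kind. Its union $A_\infty$ is local with infinite residue field. By (K1) and naturality, $\alpha$ vanishes in $K_n^M(A_\infty)$, and hence in some $K_n^M(A_j)$. Applying Proposition 5.1 at each step gives $d^j\alpha=0$.

So $\alpha$ is killed by a power of 2 and by a power of 3. Hence $\alpha=0$. ∎

## 6. Proof of Theorem B

**Part 1.** Surjectivity is Lemma 3.2. For $|I|\le n$, including $I=\emptyset$, the ring $A/\mathfrak p_I$ is regular and excellent, contains a field, and has residue field $k$. By Theorem C and (K2), its Milnor ring injects into that of its fraction field. Proposition 3.1 then shows that $M_n\to K_n^M(F)$ is injective.

Relations (R0)–(R2) already hold in $K_*^M(R)$. So the kernel of $K_n^M(R)\to K_n^M(F)$ is the degree-$n$ part of the ideal generated by the $\gamma_C$.

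**Part 2.** The proof of Proposition 3.1 uses (R3) only through the equations $\omega_C=0$, for $|C|\le n+1$, in the associated graded ring. For $|C|=3$, $\gamma_C$ is a Steinberg relation. If the stated condition holds, all these equations therefore hold in the associated graded ring of $K_*^M(R)$. The same proof, with $K_*^M(R)$ in place of $M_*$, gives injectivity in degrees $2,\dots,n$. Degrees 0 and 1 are clear.

Conversely, by Corollary 3.3, the map $R^\times\to\mathbb Z^r$ given by the $t_i$-adic valuations induces a ring homomorphism
$$K_*^M(R)\to\textstyle\bigwedge\mathbb Z^r\big/(\omega_{C'}:|C'|=3).$$
It sends $\gamma_C$ to $\omega_C$. If $K_m^M(R)\to K_m^M(F)$ is injective for all $m\le n$, then $\gamma_C=0$ whenever $|C|\le n+1$. This gives the condition.

**Part 3.** The map $K_n^M(R)\to CH^n(R,n)$ is surjective by Lemma 3.2. By the theorem of Nesterenko–Suslin and Totaro [To], $CH^n(F,n)=K_n^M(F)$. The composite $K_n^M(R)\to CH^n(R,n)\to K_n^M(F)$ is injective by Part 2, so the first map is bijective. ∎
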